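\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cG}{\circ_{G}}
\newcommand{\cM}{\circ_{M}}
\newcommand{\cnec}{\circ_{\mathrm{nec}}}
\newcommand{\cpre}{\circ_{\mathrm{pre}}}
\newcommand{\cmul}{\circ_{\mathrm{multinec}}}
\newcommand{\wt}{\widetilde}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{theoreme}{Theorem}

\title{Homotopies of pre-Calabi-Yau morphisms and generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
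\hrulefill
\begin{abstract}
M. Boucrot associated a span of $A_\infty$-morphisms to every pre-Calabi-Yau morphism, and
proved that homotopic morphisms give spans whose legs are weakly homotopic. We give a short
proof of this theorem. Pairing the outputs of a pre-Calabi-Yau morphism with dual vectors
produces a cyclic form, and the span is the graph of the gradient of this form. One identity
about such graphs, used with coefficients in $\kk[t,dt]$, treats both legs at once and also
reproves the existence of the span. No finiteness assumption is made on the quivers.
\end{abstract}

\textbf{Keywords:} {\small pre-Calabi-Yau categories, $A_\infty$-categories, homotopies,
generating functions}

\hrulefill
\tableofcontents

\section{Introduction}

Pre-Calabi-Yau structures are noncommutative analogues of homotopy Poisson structures.
M. Kontsevich, A. Takeda and Y. Vlassopoulos develop their theory in \cite{ktv}, where a
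$d$-pre-Calabi-Yau structure on $\MA$ is related to an $A_\infty$-structure $\mu_{\MA}$ on
$\MA\oplus\MA^*[d-1]$. Their morphisms are defined in \cite{ktv} and \cite{lv}. Extending the
work of D. Fern\'andez and E. Herscovich on double Poisson algebras \cite{fh}, M. Boucrot
obtained the following statement in \cite{b23}.

\begin{theoreme}\label{thm:span}
A $d$-pre-Calabi-Yau morphism $F:\MA\to\MB$ induces an $A_\infty$-structure $m_F$ and
$A_\infty$-morphisms
\[
(\MA\oplus\MA^*[d-1],\mu_{\MA})\xleftarrow{\ \varphi_F\ }(\MA\oplus\MB^*[d-1],m_F)
\xrightarrow{\ \psi_F\ }(\MB\oplus\MB^*[d-1],\mu_{\MB}).
\]
\end{theoreme}

The triple $(m_F,\varphi_F,\psi_F)$ is the value at $F$ of her functor $\mathcal P$. In
\cite{b24}, she defined homotopies of pre-Calabi-Yau morphisms and weak homotopies of
$A_\infty$-morphisms as paths of Maurer-Cartan elements. The main result of that article
(Theorem 2, restated there as Theorem 6.2) compares the two notions.

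\begin{theoreme}\label{thm:main}
If $F,G:\MA\to\MB$ are homotopic $d$-pre-Calabi-Yau morphisms, then $\varphi_F$ is weakly
homotopic to $\varphi_G$ and $\psi_F$ is weakly homotopic to $\psi_G$.
\end{theoreme}

The proof in \cite{b24}, which is the only one we know of, takes Theorem \ref{thm:span} as
given. It writes down a candidate weak homotopy for one leg and checks two differential
equations by comparing forty families of diagrams.

We replace this comparison by a single identity. Put the two legs together into one map
$\iota_F$, with values in the product $\mu$ of the two target structures. This map is the
graph of a gradient $g_F$, which depends \emph{linearly} on $F$. Write the equation of
pre-Calabi-Yau morphisms as $\kappa(F)=0$. Then, for every $F$ of degree $0$, whether it is a
morphism or not,
\[
\mu\cM\iota_F-\iota_F\cG m_F=g_{\kappa(F)}.
\]
With coefficients in $\kk[t,dt]$, this gives the homotopy equations of both legs. The equation
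for the varying structure $m_F$ then needs no computation, because a graph is injective.
Neither Theorem \ref{thm:span} nor any result of \cite{b24} is used.

The ideas behind the argument come from elsewhere. Its model is the classical fact that a
Hamiltonian vector field is tangent to a Lagrangian submanifold on which the Hamiltonian
vanishes. The closest earlier work in this direction is that of Th. Voronov \cite{v1,v2}. In the
commutative setting, he describes morphisms of homotopy Poisson manifolds by generating functions
that satisfy a Hamilton-Jacobi equation. Cyclic forms play the part of Hamiltonians in
M. Kontsevich's noncommutative symplectic geometry \cite{k} and in \cite{ktv}. Treating a
homotopy as a solution with coefficients in differential forms is standard \cite{hinich,getzler};
see \cite{hlv} for a simplicial theory of $\infty$-morphisms in the properadic setting. What we
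add is the displayed identity, for arbitrary quivers and coefficients, and the deduction of
Theorem \ref{thm:main} from it.

The article is arranged as follows. Section \ref{sec:not} fixes notations, and Section
\ref{sec:rem} recalls the definitions that enter Theorem \ref{thm:main}. Section \ref{sec:cyc}
contains the main computation (Proposition \ref{prop:graph}). In Section \ref{sec:pcy} we write
$\mathcal P$ and $\kappa$ in terms of cyclic forms, and in Section \ref{sec:main} we prove both
theorems.

\section{Notations and conventions}\label{sec:not}

Throughout, $\kk$ is any field and $d$ is an integer. Gradings are cohomological, elements are
homogeneous, and permutations of tensor factors carry their Koszul sign. A graded quiver $V$ has
a set of objects $\MO_V$ and graded vector spaces ${}_xV_y$ for $x,y\in\MO_V$. Its graded dual
is given by ${}_xV^*_y=({}_yV_x)^*$.

A \textbf{word} in $V$ is a tensor $v_1\cdots v_n$ with $n\geq1$ and
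$v_i\in{}_{x_i}V_{x_{i+1}}$. It is \textbf{closed} if $x_{n+1}=x_1$. The words span a quiver
$TV$, and $\pi:TV\to V$ denotes the projection onto the words of length one. The symbols $u,u'$
stand for words that may be empty. For $m:TV\to V$ of degree $1$ and $f:TV\to V'$ of degree $0$,
we set
\[
\widehat m(w)=\sum_{w=uw'u'}(-1)^{|u|}\,u\,m(w')\,u',\qquad
\overline f(w)=\sum_{w=w_1\cdots w_r}f(w_1)\cdots f(w_r),
\]
and we write $h\cG m=h\circ\widehat m$ and $h\cM f=h\circ\overline f$.

We use coefficients in a commutative dg algebra $(R,\delta)$. The cases we need are $R=\kk$ and
$R=\Omega=\kk[t,dt]$, where $|t|=0$, $\delta t=dt$ and $(dt)^2=0$. Every space of operations
below is a product $E=\prod_iE_i$ of components indexed by tuples of objects, and we put
$E_R=\prod_i(R\otimes E_i)$. An element $f\in E_R$ acts $R$-multilinearly on the quivers
tensored with $R$. Applying $\delta$ to its coefficients gives the element
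\[
\partial f=\delta\circ f-(-1)^{|f|}f\circ\delta .
\]
Thus each component of an element of $E_\Omega$ is polynomial in $t$, with a degree that may
depend on the component. The polynomial families of \cite{b24} are to be read in the same way,
since the weak homotopy built there contains arbitrarily many copies of the given path.

\section{A short reminder on morphisms and their homotopies}\label{sec:rem}

In \cite[Definition 3.4]{b24}, a homotopy between Maurer-Cartan elements of an
$L_\infty$-algebra $(\mathcal L,\ell)$ is an element $\alpha\in\mathcal L_\Omega$ of degree $1$
that solves
\[
\partial\alpha+\sum_{n\geq1}\tfrac1{n!}\,\ell^n(\alpha,\dots,\alpha)=0
\]
and takes the prescribed values at $(t,dt)=(0,0)$ and $(1,0)$. We call these values its
\textbf{ends}. In the two $L_\infty$-algebras that concern us
\cite[Definitions 4.1 and 5.12]{b24}, the brackets insert their arguments, in all possible
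orders, into the equations defining structures and morphisms. The factorials therefore cancel.
We state the definitions in the resulting form, which makes sense in every characteristic.

\subsection{\texorpdfstring{The case of $A_\infty$-categories}{The case of A-infinity categories}}

We always work on the shifted quiver $V=\mathcal C[1]$ of an $A_\infty$-category $\mathcal C$.
An $A_\infty$-structure is then a map $m:TV\to V$ of degree $1$ with $m\cG m=0$, or equivalently
$\widehat m^2=0$. An $A_\infty$-morphism $(V,m)\to(V',m')$ over a given map of objects is a map
$f:TV\to V'$ of degree $0$ with $m'\cM f=f\cG m$.

\begin{definition}[{\cite[Definition 4.3]{b24}}]\label{def:weak}
Two $A_\infty$-morphisms $f_i:(V,m_i)\to(V',m_i')$, $i=0,1$, over the same map of objects are
\textbf{weakly homotopic} if the triples $(m_i',f_i,m_i)$ are the ends of a triple $(m',f,m)$,
of degrees $(1,0,1)$ and with coefficients in $\Omega$, such that
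\begin{equation}\label{eq:weak}
\partial m'+m'\cG m'=0,\qquad \partial f+m'\cM f-f\cG m=0,\qquad \partial m+m\cG m=0 .
\end{equation}
\end{definition}

\begin{remark}
Suppose that $m'$ is constant, and write $m=m_t+dt\,\xi$ and $f=f_t+dt\,h$. Then \eqref{eq:weak}
says that $f_t:(V,m_t)\to(V',m')$ is a family of $A_\infty$-morphisms and that
\[
\dot m_t=[m_t,\xi]_G,\qquad
\dot f_t=\sum m'(f_t\otimes\dots\otimes h\otimes\dots\otimes f_t)+h\cG m_t+f_t\cG\xi ,
\]
where $\xi$, having degree $0$, is inserted without sign. These are the two differential
equations checked in the proof of \cite[Theorem 6.2]{b24}.
\end{remark}

\subsection{The case of pre-Calabi-Yau categories}

Fix graded quivers $\MA$, $\MB$ and a map $\Phi_0:\MO_{\MA}\to\MO_{\MB}$. Consider the families
of multilinear maps
\[
(a^1,\dots,a^n)\longmapsto F^\circ(a^1,\dots,a^n)\in\MB[-d]^{\otimes n},\qquad n\geq1 .
\]
Here each $a^i$ is a word in $\MA[1]$, and it may be the empty word at an object when $n\geq2$.
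The $i$-th output lies in ${}_{\Phi_0(x)}\MB_{\Phi_0(y)}[-d]$, where $x$ is the left object of
$a^i$ and $y$ is the right object of $a^{i+1}$, with indices taken modulo $n$. We require
invariance under the simultaneous cyclic permutation of the $a^i$ and of the outputs. Let
$\hh(\MA,\MB)$ be the space of these families shifted by $d+1$. Its elements are written
$F=sF^\circ$, where $s$ always denotes the shift by $d+1$. In $\hh(\MA,\MA)$ the map of objects
is the identity.

Such a map is drawn as a disc, with one arrow for each input letter and one for each output. We
need three sums of planar diagrams \cite[Definitions 5.2--5.4]{b24}, in which $F$ has degree $0$.
\begin{itemize}
\item In $M\cnec M$, one output of a disc $M$ is an input of a second disc $M$.
\item In $M\cpre F$, each input of a central disc $M$ is an output of its own disc $F$.
\item In $F\cmul M$, each output of a central disc $M$ is an input of its own disc $F$.
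\end{itemize}
A diagram is evaluated by composing along its internal arrows, each of which carries the shift
$s$. In the last two sums this shift is grouped with the adjacent $F^\circ$. The two together
have degree $0$, and a disc filled with the identity can be erased.

\begin{definition}[{\cite[Definitions 5.2, 5.5 and 5.17]{b24}}]\label{def:htpy}
A \textbf{$d$-pre-Calabi-Yau structure} on $\MA$ is an element $M_{\MA}\in\hh(\MA,\MA)$ of
degree $1$ with $M_{\MA}\cnec M_{\MA}=0$. Given two such structures $M_{\MA}$, $M_{\MB}$ and
$F\in\hh(\MA,\MB)_R$ of degree $0$, put
\[
\kappa(F)=M_{\MB}\cpre F-F\cmul M_{\MA}.
\]
A \textbf{$d$-pre-Calabi-Yau morphism} over $\Phi_0$ is a solution of $\kappa(F)=0$ with
$R=\kk$. Two of them are \textbf{homotopic} if they are the ends of an element
$K\in\hh(\MA,\MB)_\Omega$ of degree $0$ such that
\begin{equation}\label{eq:htpy}
\partial K+\kappa(K)=0 .
\end{equation}
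\end{definition}

For $K=a+dt\,b$, equation \eqref{eq:htpy} says that $\kappa(a)=0$ and that $\dot a$ is the
signed sum of the diagrams of $\kappa(a)$ in which one disc $a$ is replaced by $b$.

\section{Cyclic forms and their pullbacks}\label{sec:cyc}

This section does not involve pre-Calabi-Yau structures. All maps may have coefficients in $R$.

\begin{definition}
A \textbf{cyclic form} on $V$ is a scalar-valued multilinear function $H$ of the closed words of
length at least $2$ such that $H(wz)=(-1)^{|w||z|}H(zw)$. A \textbf{pairing} on $V$ is a
homogeneous bilinear function $\omega$ of the closed words of length $2$ such that
$\omega(v,v')=-(-1)^{|v||v'|}\omega(v',v)$.
\end{definition}

\begin{definition}
Let $f:TV\to V'$ have degree $0$ and let $H$ be a cyclic form on $V'$. The \textbf{pullback} of
$H$ is the cyclic form on $V$ given by
\[
(f^*H)(c)=\sum\varepsilon\,H\big(f(z_1)\cdots f(z_r)\big).
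\]
The closed word $c$ is written around a circle, and the sum runs over the ways of cutting this
circle into $r\geq2$ nonempty arcs $z_1,\dots,z_r$. The sign $\varepsilon$ is the Koszul sign of
the rotation taking $c$ to $z_1\cdots z_r$. Each cutting is counted once. Its term does not
depend on which arc comes first, because $H$ is cyclic.
\end{definition}

\begin{proposition}\label{prop:graph}
Let $W=L\oplus N$ be a graded quiver with a pairing $\omega$ such that
$\omega(L,L)=\omega(N,N)=0$. Let $\mu:TW\to W$ have degree $1$, let $g:TL\to N$ have degree $0$,
and suppose that
\[
H(wv)=\omega(\mu(w),v)\qquad\text{and}\qquad S(wv)=\omega(g(w),v),
\]
where $v$ is the last letter, define cyclic forms on $W$ and on $L$ respectively. Put
$\iota=\pi+g:TL\to W$ and let $m$ be the $L$-component of $\mu\cM\iota$. Then
$\mu\cM\iota-\iota\cG m$ takes its values in $N$, and for every closed word $wv$ in $L$,
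\[
(\iota^*H)(wv)=\omega\big((\mu\cM\iota-\iota\cG m)(w),v\big).
\]
\end{proposition}

\begin{proof}
Write $\mu\cM\iota=m+p$, where $p$ has values in $N$. As $\iota\cG m=m+g\cG m$, we have
\[
\mu\cM\iota-\iota\cG m=p-g\cG m ,
\]
which proves the first claim. We also note that, for a letter $x$ and a word $z$ in $L$,
\begin{equation}\label{eq:flip}
\omega(x,g(z))=-(-1)^{|x||z|}S(zx)=-S(xz).
\end{equation}

In $(\iota^*H)(wv)$, either $\pi$ or $g$ is applied to the arc that contains $v$. If it is
$\pi$, the arc is $v$ alone, and these terms add up to
\[
H(\overline\iota(w)\,v)=\omega(m(w)+p(w),v)=\omega(p(w),v).
\]
If it is $g$, the arc is $u'vu$ for a unique decomposition $w=uw'u'$ with $w'$ nonempty. The
rotation that moves $u$ to the end has sign $\varepsilon=(-1)^{|u||w'u'v|}$. Summing over the
cuttings of $w'$, we get
\begin{align*}
\varepsilon\,H\big(\overline\iota(w')\,g(u'vu)\big)
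&=\varepsilon\,\omega\big(m(w'),g(u'vu)\big)&&\text{since }\omega(N,N)=0,\\
&=-\varepsilon\,S\big(m(w')\,u'vu\big)&&\text{by \eqref{eq:flip}},\\
&=-(-1)^{|u|}\,S\big(u\,m(w')\,u'v\big)&&\text{since $S$ is cyclic and $|m|=1$.}
\end{align*}
The sum of these terms over all decompositions of $w$ is $-\omega((g\cG m)(w),v)$.
\end{proof}

\section{Pre-Calabi-Yau morphisms as cyclic forms}\label{sec:pcy}

\subsection{The cyclic form of a disc}

We identify $\MA^*[d]$ with the graded dual of $\MA[-d]$ and write $\langle y,q\rangle$ for the
evaluation, which has degree $0$. Other signs in this identification would conjugate all the
maps below by fixed strict isomorphisms, with no effect on the theorems. The quiver
$U_{\MA}=\MA[1]\oplus\MA^*[d]$ is the shift of $\MA\oplus\MA^*[d-1]$. Its natural pairing
$\Gamma_{\MA}$ vanishes on each of the two summands and satisfies
\[
\Gamma_{\MA}(sy,q)=\langle y,q\rangle\qquad\text{for }y\in\MA[-d],\ q\in\MA^*[d].
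\]
An element that pairs to zero with all of $U_{\MA}$ is zero. This remains true with coefficients,
as one sees by expanding in a basis of $R$.

We pull $\MB$ back along $\Phi_0$, together with all its operations, by setting
${}_x\MB_y={}_{\Phi_0(x)}\MB_{\Phi_0(y)}$. A morphism over $\Phi_0$ is then the same thing as a
morphism to the pullback over the identity of $\MO_{\MA}$. Put
\[
L=\MA[1]\oplus\MB^*[d],\qquad N=\MA^*[d]\oplus\MB[1],\qquad
W=L\oplus N=U_{\MA}\oplus U_{\MB}.
\]
Let $\omega$ be the pairing on $W$ given by the orthogonal sum of $-\Gamma_{\MA}$ and
$\Gamma_{\MB}$. It vanishes on $L$ and on $N$.

\begin{definition}\label{def:form}
For $F=sF^\circ\in\hh(\MA,\MB)$, let $\wt F$ be the cyclic form on $L$ that vanishes on the
words with no letter in $\MB^*[d]$ and satisfies
\[
\wt F(a^nq_{n-1}a^{n-1}\cdots q_1a^1q_n)
=\pm\big\langle F^\circ(a^1,\dots,a^n),\,q_1\otimes\dots\otimes q_n\big\rangle
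\]
for $q_i\in\MB^*[d]$. The $i$-th output is paired with $q_i$, and $\pm$ is the Koszul sign.
\end{definition}

Every closed word with a letter in $\MB^*[d]$ can be rotated into this shape. The cyclic
invariance of $F^\circ$ says that the result does not depend on the rotation chosen, so $\wt F$
is well defined.

Fix a word $w$ in $L$ and consider the linear form $v\mapsto\wt F(wv)$. On $\MB^*[d]$ it is the
pairing with an element of $\MB[1]$, namely the shift of the output that remains once the other
outputs have been paired. On $\MA[1]$ it is a homogeneous linear form, hence the pairing with an
element of $\MA^*[d]$. So, with no finiteness assumption, there is a unique map $g_F:TL\to N$,
the \textbf{gradient} of $F$, such that
\begin{equation}\label{eq:grad}
\omega(g_F(w),v)=\wt F(wv)\qquad\text{for all }v\in L .
\end{equation}
The map $F\mapsto g_F$ is linear of degree $0$, and each component of $g_F$ involves finitely
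many components of $F$. It therefore extends to coefficients in $R$, where \eqref{eq:grad} still
holds and
\begin{equation}\label{eq:lin}
\partial g_F=g_{\partial F}.
\end{equation}

\subsection{\texorpdfstring{The functor $\mathcal P$}{The functor P}}

From now on, $M_{\MA}$ and $M_{\MB}$ are $d$-pre-Calabi-Yau structures. Definition
\ref{def:form} gives a cyclic form $\wt M_{\MA}$ on $U_{\MA}$. As above, there is a unique map
$\mu_{\MA}:TU_{\MA}\to U_{\MA}$ of degree $1$ such that
\[
\Gamma_{\MA}(\mu_{\MA}(w),v)=\wt M_{\MA}(wv).
\]
This is the value of $\mathcal P$ at $(\MA,M_{\MA})$. The next lemma is known
\cite{ktv,b23}, and we prove it only for completeness.

\begin{lemma}\label{lem:obj}
The map $\mu_{\MA}$ is an $A_\infty$-structure.
\end{lemma}

\begin{proof}
Drop the index $\MA$, and let $\mu'$, $\mu''$ be the components of $\mu$ in $\MA[1]$,
$\MA^*[d]$. By definition, the cyclic form of $M\cnec M=0$ takes at $wv$ the value
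$\sum\varepsilon\,\wt M(\mu'(z_1)z_2)$. The sum runs over the cuttings of $wv$ into two arcs,
taken in both orders. For a letter $x$ we have $\wt M(xz)=-(-1)^{|x|}\Gamma(x,\mu(z))$, whence
\[
\wt M(\mu'(z_1)z_2)=(-1)^{|z_1|}\Gamma(\mu'(z_1),\mu''(z_2))
=(-1)^{|z_1||z_2|}\wt M(\mu''(z_2)z_1).
\]
Apply this to the terms in which $v$ lies in $z_1$. We obtain
\[
0=\sum_{v\text{ in }z_2}\varepsilon\,\wt M(\mu(z_1)z_2)
=\sum_{w=uw'u'}(-1)^{|u|}\wt M(u\,\mu(w')\,u'v)=\Gamma((\mu\cG\mu)(w),v).\qedhere
\]
\end{proof}

Let $\mu$ now denote the product $A_\infty$-structure on $W=U_{\MA}\oplus U_{\MB}$. It equals
$\mu_{\MA}$ on words in $U_{\MA}$, equals $\mu_{\MB}$ on words in $U_{\MB}$, and vanishes on
mixed words. The form $H(wv)=\omega(\mu(w),v)$ is $\wt M_{\MB}-\wt M_{\MA}$, so it is cyclic.

\begin{definition}\label{def:P}
For $F\in\hh(\MA,\MB)_R$ of degree $0$, put $\iota_F=\pi+g_F:TL\to W$. We denote by $\varphi_F$
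and $\psi_F$ its components in $U_{\MA}$ and $U_{\MB}$, and by $m_F$ the $L$-component of
\[
\mu\cM\iota_F=\mu_{\MA}\cM\varphi_F+\mu_{\MB}\cM\psi_F .
\]
\end{definition}

Writing components as superscripts, we have
\begin{equation}\label{eq:legs}
\varphi_F=\pi^{\MA}+g_F^{\MA^*},\qquad \psi_F=\pi^{\MB^*}+g_F^{\MB}.
\end{equation}
By \eqref{eq:grad} and \eqref{eq:flip}, for $y\in\MA[-d]$ and $q\in\MB^*[d]$,
\begin{equation}\label{eq:open}
\langle y,g_F^{\MA^*}(z)\rangle=\wt F((sy)\,z),\qquad
\Gamma_{\MB}(g_F^{\MB}(z),q)=\wt F(z\,q).
\end{equation}
So $g_F^{\MA^*}$ is a disc $F$ with one input left open, and $g_F^{\MB}$ is a disc $F$ with one
output left open. When $F$ is a morphism, $(m_F,\varphi_F,\psi_F)$ is thus the triple
$\mathcal P(F)$ of \cite{b23,b24}. There is no choice in the formula for $m_F$: it is the
$L$-component of the equation saying that $\iota_F$ is an $A_\infty$-morphism.

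\subsection{The morphism equation}

\begin{lemma}\label{lem:HJ}
For every $F\in\hh(\MA,\MB)_R$ of degree $0$, we have $\wt{\kappa(F)}=\iota_F^*H$.
\end{lemma}

\begin{proof}
As $\iota_F^*H=\psi_F^*\wt M_{\MB}-\varphi_F^*\wt M_{\MA}$, it suffices to show that the cyclic
forms of $M_{\MB}\cpre F$ and $F\cmul M_{\MA}$ are $\psi_F^*\wt M_{\MB}$ and
$\varphi_F^*\wt M_{\MA}$. We check that they agree term by term.

Fix a closed word $c$ whose letters lie in $\MA[1]$ or in $\MB^*[d]$. The diagrams that
contribute at $c$ have a free input for each letter in $\MA[1]$ and a free output for each letter
in $\MB^*[d]$, in the cyclic order of $c$. An arrow of the central disc is either free, and then
carries one letter, or joined to a disc $F$, whose other arrows carry an arc of $c$. A diagram
thus amounts to a cutting of $c$ together with a choice between these two options for each arc.
The same data index the terms of the pullback once $\psi_F$, respectively $\varphi_F$, is
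expanded by \eqref{eq:legs}. The data that match no diagram give zero terms. Indeed, either a
projection is then applied to an arc that it kills, or some disc has no output and Definition
\ref{def:form} gives zero.

It remains to compare the values. In $M_{\MB}\cpre F$, the disc $F$ on an arc $z$ feeds the
element $g_F^{\MB}(z)$ into the central disc, by the second formula of \eqref{eq:open}. In
$F\cmul M_{\MA}$, the disc $F$ on an arc $z$ receives an output $y$ of the central disc and
returns $\wt F((sy)z)$. By the first formula of \eqref{eq:open}, this is the pairing of $y$ with
the letter $g_F^{\MA^*}(z)$, which is what $\wt M_{\MA}$ prescribes. In both cases the operation
attached to $z$ has degree $0$. Hence the only signs on either side are the Koszul signs of the
same permutation of tensor factors.
\end{proof}

\section{From homotopies to weak homotopies}\label{sec:main}

\begin{theorem}\label{thm:R}
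Let $R$ be a commutative dg algebra, and let $K\in\hh(\MA,\MB)_R$ be an element of degree $0$
such that $\partial K+\kappa(K)=0$. Then the triples $(\mu_{\MA},\varphi_K,m_K)$ and
$(\mu_{\MB},\psi_K,m_K)$ both satisfy \eqref{eq:weak}.
\end{theorem}

\begin{proof}
The first equation of \eqref{eq:weak} holds by Lemma \ref{lem:obj}, since $\mu_{\MA}$ and
$\mu_{\MB}$ have constant coefficients.

Write $\iota=\iota_K$ and $m=m_K$, and apply Proposition \ref{prop:graph} with $g=g_K$ and
$S=\wt K$. Together with Lemma \ref{lem:HJ}, it shows that $\mu\cM\iota-\iota\cG m$ has values in
$N$ and satisfies the equation \eqref{eq:grad} that characterizes the gradient of $\kappa(K)$.
Therefore
\[
\mu\cM\iota-\iota\cG m=g_{\kappa(K)} .
\]
By \eqref{eq:lin} we also have $\partial\iota=g_{\partial K}$, so
\begin{equation}\label{eq:defect}
e:=\partial\iota+\mu\cM\iota-\iota\cG m=g_{\partial K+\kappa(K)}=0 .
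\end{equation}
The components of \eqref{eq:defect} in $U_{\MA}$ and $U_{\MB}$ are the second equation of
\eqref{eq:weak} for $\varphi_K$ and for $\psi_K$.

For the third equation, consider $D_L=\delta+\widehat m$ on $R\otimes TL$ and
$D_W=\delta+\widehat\mu$ on $R\otimes TW$. Expanding the definitions gives, for every word $w$,
\[
(D_W\,\overline\iota-\overline\iota\,D_L)(w)
=\sum_{w=w_1\cdots w_r}\ \sum_{j=1}^r(-1)^{|w_1\cdots w_{j-1}|}\,
\iota(w_1)\cdots e(w_j)\cdots\iota(w_r)=0 .
\]
As $\mu$ is a constant $A_\infty$-structure, $D_W^2=0$, and so
$\overline\iota\,D_L^2=D_W^2\,\overline\iota=0$. The map $\overline\iota$ is injective, because
projecting every letter from $W$ to $L$ is a left inverse of it. Hence $D_L^2=0$, and composing
with $\pi$ gives $\partial m+m\cG m=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:span} and \ref{thm:main}]
Theorem \ref{thm:span} is the case $R=\kk$ of Theorem \ref{thm:R}. For Theorem \ref{thm:main},
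take $R=\Omega$ and let $K$ be a homotopy with ends $F$ and $G$. The formulas of Definition
\ref{def:P} commute with the two evaluation morphisms $\Omega\to\kk$. So
$(\mu_{\MA},\varphi_K,m_K)$ has ends $(\mu_{\MA},\varphi_F,m_F)$ and
$(\mu_{\MA},\varphi_G,m_G)$, while $(\mu_{\MB},\psi_K,m_K)$ has ends $(\mu_{\MB},\psi_F,m_F)$
and $(\mu_{\MB},\psi_G,m_G)$. By Theorem \ref{thm:R}, both triples are weak homotopies.
\end{proof}

\begin{remark}
The two weak homotopies keep the target structures fixed and share the same path $m_K$ of
structures on $\MA\oplus\MB^*[d-1]$. Moreover, the construction is natural in $R$. Taking for $R$
the polynomial forms on the standard simplices shows that $\mathcal P$ also carries higher
homotopies to higher weak homotopies, compatibly with faces and degeneracies.
\end{remark}

\end{document}
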